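\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\lb}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\dd}{\partial}
\newcommand{\cD}{{\cal D}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cS}{{\cal S}}

\begin{document}

\begin{center}
{\Large\bf The large $N$ expansion in hyperbolic}\\[3mm]
{\Large\bf sigma-models, one spin at a time}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

{\small
{\bf Abstract.} A short proof is given of a theorem of Niedermaier and Seiler:
on a finite periodic lattice the invariant correlation functions of the
${\rm SO}(1,N)$ sigma-model have an asymptotic expansion in $1/(N+1)$, whose
coefficients are translation invariant and are generated by the Laplace
expansion of a dual action. The spins are integrated out successively, each
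leaving behind one positive variable. In the logarithms of these variables the
dual action is a linear function plus a positive combination of exponentials,
so that its convexity can be read off. Neither the matrix-tree theorem nor any
earlier result on the model is needed.}

\section{Introduction}

The large $N$ expansion of the hyperbolic sigma-model is organized around a
saddle point with a negative gap \cite{DNS,NSW,DNW}. Niedermaier and Seiler
\cite{NS} proved that on a finite lattice this saddle point dominates and that
the resulting series is asymptotic. They reach a dual action by a Gaussian
integration in horospherical coordinates, followed by a nonlocal change of
variables. They then show, with the matrix-tree theorem, that this action is
convex in the horospherical variables; a related convexity property was found
by Spencer and Zirnbauer \cite{SZ}. Finally they locate the minimum through
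cofactor identities and a positivity result from \cite{NSW}.

The purpose of this note is to prove the same theorem with less. We keep the
dual action of \cite{NS} and the plan of combining convexity with Laplace's
method. The new step is to integrate over a single spin. This gives back a model
of the same type on the remaining sites, with one auxiliary variable $p>0$ and
with couplings increased by positive multiples of $1/p$. Iteration produces the
dual integral, and the auxiliary variables turn out to be the Cholesky pivots of
the matrix appearing in it. As a function of their logarithms the dual action is
manifestly uniformly convex. One computation thus replaces the lattice Gaussian
integral, the nonlocal change of variables and the matrix-tree argument. The
saddle point is then placed in the domain of integration by counting negative
eigenvalues.

The pivot recursion used below is due to Sabot, Tarr\`es and Zeng
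\cite[Lemma 1]{STZ}, who used it to evaluate an integral of the same shape with
the power $-1/2$ of the determinant. Letac and Weso{\l}owski \cite{LW} treat
that integral by induction on Schur complements, and allow other powers on
trees. For the vertex-reinforced jump process, Disertori, Merkl and Rolles
\cite{DMR} showed that removing vertices yields a mixture of processes of the
same type. We have not seen the convexity in the logarithms of the pivots, or
its use for the large $N$ expansion, elsewhere.

\section{Invariant correlators via elimination of spins}

Let $\Lambda=(\Z/L\Z)^d$ with $L\geq2$, $d\geq1$ and $V=L^d$. Each site carries
a spin $n_x$ in
\[
\HH_N=\{n\in\R^{1,N}\,|\,n\cdot n=1,\ n^0>0\}\,,\qquad
n\cdot n'=n^0n'^0-\sum_{i=1}^Nn^in'^i\,,
\]
with invariant measure $d\Omega(n)=2\,d^{N+1}n\,\delta(n\cdot n-1)\theta(n^0)$.
The action is $S=\beta\sum_{x,\mu}(n_x\cdot n_{x+\hat\mu}-1)$ with $\beta>0$.
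We freeze one spin, $n_{x_0}=n^\uparrow=(1,0,\ldots,0)$, and set
\begin{equation}
\exp W[H]=\cN\int\prod_{x\neq x_0}d\Omega(n_x)\,
\exp\Big\{-S+\frac12\sum_{x,y}H_{xy}(n_x\cdot n_y-1)\Big\}\,.
\label{Wdef}
\end{equation}
Here $H_{xy}=H_{yx}\leq0$, $H_{xx}=0$, and $\cN$ is fixed by $W[0]=0$. The
connected invariant correlation functions are the one-sided derivatives
\begin{equation}
W_r(x_1,y_1;\ldots;x_r,y_r)=
\frac{\dd^r W[H]}{\dd H_{x_1y_1}\cdots\dd H_{x_ry_r}}\Big|_{H=0}\,,
\end{equation}
with one independent source for each unordered pair of distinct sites, and
$W_r=0$ if some $x_i=y_i$. They are finite. Indeed, if a spin is at distance
$\ell$ from $n^\uparrow$ then $S\geq\beta(\cosh(\ell/V)-1)$, while volumes and
the products $n_x\cdot n_y$ grow only exponentially in $\ell$.

The $W_r$ are also translation invariant. To see this, let $\kappa(n,n')$ be the
integral of the exponential in (\ref{Wdef}) over all spins but two, which are
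held at $n$ and $n'$. The Lorentz reflection along $n-n'$ exchanges $n$ and $n'$
and preserves $\HH_N$, $d\Omega$ and all dot products. So $\kappa$ is symmetric
and $\int d\Omega(n)\,\kappa(n^\uparrow,n)=\int d\Omega(n)\,\kappa(n,n^\uparrow)$.
Thus $W[H]$ does not depend on $x_0$, and it is clearly unchanged when $H$ and
$x_0$ are translated together.

We label the sites $1,\ldots,V$ in order of decreasing lattice distance from
$x_0$, breaking ties arbitrarily. Then $x_0=V$, and {\it every site $k<V$ has a
neighbor with a larger label}. Let $\Delta$ be the lattice Laplacian, so that
$\Delta_{xx}=-2d$ and, for $x\neq y$, $\Delta_{xy}$ is the number of bonds
joining $x$ and $y$. Put
\[
\nu=N+1\,,\qquad \lb=\nu/\beta\,,\qquad h=H/\beta\,,\qquad
J_{xy}=\Delta_{xy}-h_{xy}\geq0\quad(x\neq y)\,.
\]
A hat on a matrix or vector means that the index $V$ is omitted. For
$a=(a_1,\ldots,a_{V-1})$ define
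\begin{equation}
A_{xy}=-\Delta_{xy}+h_{xy}+a_x\delta_{xy}\,,\qquad
\cD(h)=\{a\in\R^{V-1}\,|\,\widehat A\ \mbox{positive definite}\}\,.
\end{equation}
On $\cD(h)$ the remaining entry $a_V$ is fixed by $\det A=0$, that is,
\begin{equation}
a_V=(j,\widehat A^{-1}j)-2d\,,\qquad j=(J_{xV})_{x<V}\,.
\label{aV}
\end{equation}
The dual action and the dual integral are
\begin{equation}
\cS[a,h]=\frac12\ln\det\widehat A+\frac1{2\lb}\sum_{x=1}^Va_x\,,\qquad
Z(h)=\int_{\cD(h)}da\;e^{-\nu\cS[a,h]}\,.
\label{dual}
\end{equation}

PROPOSITION 2.1. {\it (a) For $H\leq0$,
\begin{equation}
\exp W[H]=\exp\Big\{-\frac12\sum_{x,y}H_{xy}\Big\}\,\frac{Z(h)}{Z(0)}\,.
\label{WZ}
\end{equation}
(b) There is a diffeomorphism $\sigma\mapsto a(\sigma,h)$ of $\R^{V-1}$ onto
$\cD(h)$, polynomial in $h$ and the $e^{\pm\sigma_k}$ and with Jacobian
$\prod_ke^{\sigma_k}$, such that
\begin{equation}
F(\sigma,h):=\cS[a(\sigma,h),h]=
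\sum_{k<V}\Big(\frac{\sigma_k}2+\frac{\cosh\sigma_k}{\lb}\Big)
+\frac{R}{2\lb}-\frac{dV}{\lb}\,,
\label{F}
\end{equation}
where $R$ is a polynomial with nonnegative coefficients in the variables
$e^{-\sigma_k}$ and $-h_{xy}$.}

{\it Remark.} Part (a) is Proposition 2.1 of \cite{NS}. There $a_V$ is written as
$-1/(\widetilde A^{-1})_{x_0x_0}$, with $\widetilde A$ the matrix $A$ at $a_V=0$;
this equals (\ref{aV}) by the Schur complement formula. Part (b) is what shortens
the proof of the theorem.

Both parts follow from the integral over one spin, which is a classical
representation of the Macdonald function $K_{(N-1)/2}$.

LEMMA 2.2. {\it If $\xi\cdot\xi>0$ and $\xi^0>0$, then
\begin{equation}
\int d\Omega(n)\,e^{-\beta\,n\cdot\xi}=
\Big(\frac{2\pi}\beta\Big)^{\frac{N-1}2}\int_0^\infty\frac{dp}{p^{\nu/2}}\,
\exp\Big\{-\frac\beta2\Big(p+\frac{\xi\cdot\xi}p\Big)\Big\}\,.
\end{equation}}

{\it Proof.} By invariance we may take $\xi=\rho\,n^\uparrow$ with $\rho>0$.
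Parametrize $\HH_N$ by $p=\rho/(n^0-n^1)>0$ and $t=(n^2,\ldots,n^N)$. Then
$n^0+n^1=p(1+|t|^2)/\rho$, $d\Omega=dp\,dt/p$ and
$2\,n\cdot\xi=p+\rho^2/p+p|t|^2$. The Gaussian integral over $t$ gives
$(2\pi/\beta p)^{(N-1)/2}$. $\Box$

{\it Proof of the Proposition.} Apart from the prefactor in (\ref{WZ}) and a
constant, (\ref{Wdef}) is the integral of
$\exp\{-\beta\sum_{x<y}J_{xy}\,n_x\cdot n_y\}$. We integrate over
$n_1,\ldots,n_{V-1}$ in turn. All integrands are positive, so the order of
integration is immaterial.

Suppose that, when its turn comes, $n_k$ is coupled to the remaining spins
through $n_k\cdot\xi$, where $\xi=\sum_{y>k}c_{ky}n_y$ and $c_{ky}\geq J_{ky}$.
The $c_{ky}$ are nonnegative and not all zero, so $\xi$ lies in the open forward
cone. Lemma 2.2 replaces $n_k\cdot\xi$ by
\[
\frac12\Big(p_k+\frac{\xi\cdot\xi}{p_k}\Big)=
\frac12\Big(p_k+\sum_{y>k}\frac{c_{ky}^2}{p_k}\Big)
+\sum_{k<x<y}\frac{c_{kx}c_{ky}}{p_k}\;n_x\cdot n_y\,.
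\]
The first term is free of spins, and the second adds nonnegative amounts to the
remaining couplings. By induction, therefore,
\begin{equation}
c_{ky}=J_{ky}+\sum_{i<k}\frac{c_{ik}c_{iy}}{p_i}\,,\qquad k<y\leq V\,,
\label{rec}
\end{equation}
and the spin integral is an $H$-independent constant times
\begin{equation}
\int_{p_k>0}\prod_{k<V}\frac{dp_k}{p_k^{\nu/2}}\;e^{-\beta P/2}\,,\qquad
P=\sum_{k<V}\Big(p_k+\sum_{y>k}\frac{c_{ky}^2}{p_k}\Big)\,.
\label{pint}
\end{equation}

To recognize (\ref{pint}), let $e_x$ be the standard basis of $\R^V$ and form
\begin{equation}
\sum_{k<V}p_k\,v_kv_k^T\,,\qquad v_k=e_k-\sum_{y>k}\frac{c_{ky}}{p_k}\,e_y\,.
\label{chol}
\end{equation}
By (\ref{rec}) this matrix has the off-diagonal entries $-J_{xy}$, and it has
rank $V-1$. So it is the matrix $A$, with
\[
a_k=p_k+\sum_{i<k}\frac{c_{ik}^2}{p_i}-2d\quad(k<V)\,,\qquad
\det\widehat A=\prod_{k<V}p_k\,,\qquad \Tr A=P\,,
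\]
and $\widehat A$ is positive definite. Since $a_k-p_k$ depends only on
$p_1,\ldots,p_{k-1}$, the map $p\mapsto a$ is injective with Jacobian $1$. It is
onto $\cD(h)$: a positive definite $\widehat A$ has a Cholesky factorization
$\sum_kp_k\widehat v_k\widehat v_k^T$ with $p_k>0$ and $\widehat v_k$ of the
triangular form (\ref{chol}), and comparison of off-diagonal entries forces
(\ref{rec}) for $y<V$. As $\Tr A=2dV+\sum_xa_x$, the integral (\ref{pint}) equals
$e^{-\beta dV}Z(h)$. This proves (a).

For (b) put $p_k=e^{\sigma_k}$, so that
$F=\frac12\sum_k\sigma_k+(P-2dV)/2\lb$. By (\ref{rec}), $\sum_{y>k}c_{ky}^2$ is a
polynomial with nonnegative coefficients in the $1/p_i$ and the $-h_{xy}$. Its
constant term $\sum_{y>k}\Delta_{ky}^2$ is at least $1$ by our labeling. Hence
$P=\sum_k(p_k+1/p_k)+R$ with $R$ as stated. $\Box$

\section{Large $N$ expansion of the correlators}

We now let $N\to\infty$ with $\lb>0$ and the lattice fixed. The eigenvalues of
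$-\Delta$ are $E_q=2d-2\sum_\mu\cos q_\mu$, $q\in\frac{2\pi}L\{0,\ldots,L-1\}^d$.
The eigenvalue $0$ is simple and the next one is $E_*=4\sin^2(\pi/L)$. With
$D=(-\Delta+\om)^{-1}$ the gap equation reads
\begin{equation}
D_{xx}=\frac1V\sum_q\frac1{E_q+\om}=-\frac1\lb\,.
\label{gap}
\end{equation}
On the interval $(-E_*,0)$ the sum decreases strictly from $+\infty$ to
$-\infty$. So (\ref{gap}) has exactly one root $\om_-$ there. We write
$a_*=(\om_-,\ldots,\om_-)\in\R^{V-1}$.

The algorithm of \cite{NSW,NS} is the following. In (\ref{dual}) substitute
$a=a_*+u/\sqrt\nu$ and $h=\lb H/\nu$. Keep the leading quadratic form in $u$ in
the exponent, expand the rest in powers of $H$ and $\nu^{-1/2}$, and integrate
term by term over all $u\in\R^{V-1}$. Insert the result in (\ref{WZ}) and take
the logarithm.

THEOREM 3.1 \cite{NS}. {\it For each $r\geq1$ there is an asymptotic expansion,
valid to all orders,
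\begin{equation}
W_r\sim\frac{\lb^r}{(N+1)^{r-1}}\sum_{s\geq0}\frac{W_r^{(s)}}{(N+1)^s}\,.
\label{exp}
\end{equation}
The coefficients $W_r^{(s)}$ are those produced by the algorithm, and they are
translation invariant.}

{\it Remark.} In \cite{NS} the root of (\ref{gap}) is specified by
$-E_*/(2d+1)<\om<0$, or by $-\lb D_{xy}\geq1$ for all $x,y$. A root with the
first property lies in $(-E_*,0)$ and so is our $\om_-$. The second description
is recovered in Corollary 3.2. Neither is used in the proof.

{\it Proof.} We show that (a) $a_*$ is a stationary point of $\cS[a,0]$ in
$\cD(0)$, (b) it is the nondegenerate global minimum, (c) a neighborhood of it
contributes a series of the form (\ref{exp}), and (d) the rest of the domain is
negligible.

(a) Let $K=-\Delta+\om_-$ and $D=K^{-1}$. Then $\widehat K$ is $\widehat A$ at
$a=a_*$, $h=0$. By (\ref{gap}) the vector $\psi=-\lb De_V$ satisfies
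\[
\psi_V=1\,,\qquad K\psi=-\lb e_V\,.
\]
Thus $(\psi,K\psi)=-\lb<0$, and $(\phi,K\psi)=0$ whenever $\phi_V=0$. If such a
$\phi\neq0$ had $(\phi,K\phi)\leq0$, then $K$ would be nonpositive on the plane
spanned by $\phi$ and $\psi$. This is impossible, because $K$ has $V-1$ positive
eigenvalues. Hence $\widehat K$ is positive definite and $a_*\in\cD(0)$.

The first $V-1$ rows of $K\psi=-\lb e_V$ say that
$\widehat K^{-1}j=\widehat\psi$. The matrix $G=D+\psi\psi^T/\lb$ has vanishing
last row and column and obeys $KG=1-e_V\psi^T$, so $\widehat K^{-1}=\widehat G$.
Differentiating (\ref{aV}) and (\ref{dual}) at $a=a_*$, $h=0$ we find
\begin{equation}
2\,\frac{\dd\cS}{\dd a_x}=(\widehat K^{-1})_{xx}+\frac{1-\psi_x^2}\lb
=D_{xx}+\frac1\lb=0\,,\qquad x<V\,.
\label{stat}
\end{equation}

(b) Each monomial of $R$ at $h=0$ is the exponential of a linear form in
$\sigma$, hence convex. By (\ref{F}) the Hessian of $F(\sigma,0)$ is therefore at
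least $1/\lb$ everywhere. By (a) the preimage $\sigma_*$ of $a_*$ is a stationary
point. Since $R$ increases with each $-h_{xy}$, we obtain
\begin{equation}
F(\sigma,h)\geq F(\sigma,0)\geq\cS_*+\frac{|\sigma-\sigma_*|^2}{2\lb}\,,\qquad
\cS_*=\cS[a_*,0]\,,
\label{bound}
\end{equation}
for all $\sigma$ and all $h\leq0$. Positivity of the Hessian at a stationary
point does not depend on the coordinates, so it holds for $\cS[a,0]$ at $a_*$
too.

(c) This step is Laplace's method with a parameter. For small $h$ of either sign,
the implicit function theorem gives a stationary point $\bar a(h)$ of $\cS[a,h]$,
smooth in $h$, with $\bar a(0)=a_*$. By Taylor's formula,
\[
\cS[a,h]=f(h)+\tfrac12\big(a-\bar a(h),\,B(a,h)(a-\bar a(h))\big)\,,\qquad
f(0)=\cS_*\,,
\]
with $B$ smooth and positive definite near $(a_*,0)$. In the local coordinates
$z=B^{1/2}(a-\bar a(h))$ the action is $f(h)+|z|^2/2$. Fix a smooth cutoff
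$\chi(a)$ of sufficiently small support, equal to $1$ near $a_*$. Let $g(z,h)$ be
$\chi$ times the Jacobian $|\det\dd a/\dd z|$. Then for small $h$
\begin{align}
Z_\chi(h)&:=\int da\,\chi(a)\,e^{-\nu\cS[a,h]}
=\nu^{-(V-1)/2}\,e^{-\nu f(h)}\,b(h,\nu^{-1/2})\,,\label{local}\\
b(h,\tau)&:=\int_{\R^{V-1}}dz\;g(\tau z,h)\,e^{-|z|^2/2}\,.\nonumber
\end{align}
As $g$ is smooth and compactly supported in $z$, the function $b$ is smooth near
$(0,0)$. It is even in $\tau$, and $b(0,0)>0$.

Let $W_r^\chi$ be defined like $W_r$, with $Z_\chi$ in place of $Z$ in
(\ref{WZ}). Since $\dd/\dd H=(\lb/\nu)\,\dd/\dd h$, for large $\nu$
\begin{equation}
W_r^\chi=\frac{\lb^r}{\nu^{r-1}}\,
\frac{\dd^r}{\dd h_{x_1y_1}\cdots\dd h_{x_ry_r}}
\Big[-\frac1{2\lb}\sum_{x,y}h_{xy}-f(h)+\frac1\nu\ln b(h,\nu^{-1/2})\Big]_{h=0}.
\end{equation}
Taylor expansion in $\tau=\nu^{-1/2}$ contains only even powers and gives an
asymptotic series of the form (\ref{exp}).

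This series is the one produced by the algorithm. Indeed, each $H$-derivative of
$Z_\chi$ at $H=0$ has the form $\int da\,\chi\,Q\,e^{-\nu\cS[a,0]}$, where $Q$ is a
polynomial in $1/\nu$ with coefficients smooth in $a$. For a smooth amplitude and
a nondegenerate minimum, the asymptotic series of such an integral is obtained by
putting $a=a_*+u/\sqrt\nu$, expanding, and integrating termwise over $\R^{V-1}$;
this is the classical Laplace expansion \cite[Ch.~IX]{Wong}. It is what the
algorithm does at the corresponding order in $H$. Derivatives of $\ln Z_\chi$ are
polynomials in the ratios $\dd^\alpha Z_\chi/Z_\chi$, and asymptotic series
respect these operations and have unique coefficients.

(d) For small $h\leq0$, Proposition 2.1(b) gives
\[
Z(h)-Z_\chi(h)=\int_{\R^{V-1}}d\sigma\;e^{\sum_k\sigma_k}\,
\big[1-\chi(a(\sigma,h))\big]\,e^{-\nu F(\sigma,h)}\,.
\]
The $h$-derivatives of $a$ and $F$ are polynomials in $h$ and the
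$e^{\pm\sigma_k}$. So by (\ref{bound}) a derivative $\dd_h^\alpha$ of the
integrand is bounded by
\[
C\,\nu^{|\alpha|}\,e^{C|\sigma|}\,
\exp\Big\{-\nu\cS_*-\frac\nu{2\lb}|\sigma-\sigma_*|^2\Big\}\,,
\]
with $C$ independent of $\nu$, $\sigma$ and small $h\leq0$. We may therefore
differentiate under the integral. At $h=0$ the differentiated integrand vanishes
in a fixed ball around $\sigma_*$, whence
$\dd_h^\alpha(Z-Z_\chi)(0)=O(e^{-\nu(\cS_*+\delta)})$ for some $\delta>0$.

By (\ref{local}), $Z_\chi(0)$ is of exact order $\nu^{-(V-1)/2}e^{-\nu\cS_*}$ and
the ratios $\dd_h^\alpha Z_\chi(0)/Z_\chi(0)$ are $O(\nu^{|\alpha|})$. These
ratios thus change by exponentially small amounts when $Z_\chi$ is replaced by
$Z$, and so does any polynomial in them. Hence $W_r-W_r^\chi$ is exponentially
small, and $W_r$ has the expansion found in (c).

Finally, $W_r$ is translation invariant for every $N$ by Section 2. By uniqueness
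of asymptotic coefficients, so is each $W_r^{(s)}$. $\Box$

The characterizations of the saddle point obtained in \cite{NS} follow from steps
(a) and (b).

COROLLARY 3.2. {\it Let $K=-\Delta+{\rm diag}(\om_x)$ be invertible, with $\om_x$
real and $D=K^{-1}$. If $-\lb D_{xx}=1$ and $-\lb D_{xx_0}>0$ for all $x$, then
$\om_x=\om_-$ for all $x$. For this solution $-\lb D_{xy}\geq1$ for all $x,y$.}

{\it Proof.} Here $\psi=-\lb De_V$ is positive, and for $\phi\neq0$ with
$\phi_V=0$
\[
(\phi,K\phi)=\sum_{x<y}\Delta_{xy}\,\psi_x\psi_y
\Big(\frac{\phi_x}{\psi_x}-\frac{\phi_y}{\psi_y}\Big)^2>0\,.
\]
So $(\om_x)_{x<V}$ lies in $\cD(0)$. It is stationary by the computation
(\ref{stat}), and equals $a_*$ by (b). The last row of $K\psi=-\lb e_V$ then fixes
$\om_V$.

For $\om_x=\om_-$, (\ref{stat}) gives $\psi_x^2\geq1$. Moreover $\widehat\psi$ is
the unique minimizer of $(\phi,\widehat K\phi)-2(j,\phi)$ on $\R^{V-1}$, and this
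function does not increase when each $\phi_x$ is replaced by $|\phi_x|$. Hence
$\psi_x\geq1$, and translation invariance of $D$ gives the last claim. $\Box$

COROLLARY 3.3. {\it For $h\leq0$, $\cS[a,h]\to+\infty$ as $a$ tends to the
boundary of $\cD(h)$ or to infinity.}

{\it Proof.} In either case $|\sigma|\to\infty$, and (\ref{bound}) applies.
$\Box$

\section{Conclusions}

The large $N$ expansion on a finite lattice rests on one property of the model:
integrating out a spin only adds positive terms to the other couplings. This
yields both the dual integral and the bound (\ref{bound}), after which the
saddle point has only to be exhibited. The convexity constant $1/\lb$ in
(\ref{bound}) does not depend on the volume. The constants in steps (c) and (d)
do, and the question raised in \cite{NS}, whether the expansion is uniform in the
volume, is not settled here.

\begin{thebibliography}{99}

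\bibitem{DMR} M.~Disertori, F.~Merkl and S.~W.~W.~Rolles, Restrictions of some
reinforced processes to subgraphs, arXiv:2411.06195.

\bibitem{DNS} A.~Duncan, M.~Niedermaier and E.~Seiler, Vacuum orbit and
spontaneous symmetry breaking in hyperbolic sigma-models, Nucl.~Phys.
{\bf B720} (2005) 235; Erratum, {\bf B758} (2006) 330.

\bibitem{DNW} A.~Duncan, M.~Niedermaier and P.~Weisz, Noncompact sigma-models:
Large $N$ expansion and thermodynamic limit, Nucl.~Phys. {\bf B791} (2008) 193
[arXiv:0706.2929].

\bibitem{LW} G.~Letac and J.~Weso{\l}owski, Multivariate reciprocal inverse
Gaussian distributions from the Sabot--Tarr\`es--Zeng integral, arXiv:1709.04843.

\bibitem{NS} M.~Niedermaier and E.~Seiler, On the large $N$ expansion in
hyperbolic sigma-models, arXiv:0711.3756.

\bibitem{NSW} M.~Niedermaier, E.~Seiler and P.~Weisz, Perturbative and
nonperturbative correspondences between compact and non-compact sigma-models,
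Nucl.~Phys. {\bf B788} (2008) 89 [arXiv:hep-th/0703212].

\bibitem{STZ} C.~Sabot, P.~Tarr\`es and X.~Zeng, The vertex reinforced jump
process and a random Schr\"odinger operator on finite graphs, Ann.~Probab.
{\bf 45} (2017) 3967 [arXiv:1507.04660].

\bibitem{SZ} T.~Spencer and M.~Zirnbauer, Spontaneous symmetry breaking of a
hyperbolic sigma model in three dimensions, Commun.~Math.~Phys. {\bf 252} (2004)
167 [arXiv:math-ph/0410032].

\bibitem{Wong} R.~Wong, {\it Asymptotic Approximations of Integrals}, SIAM, 2001.

\end{thebibliography}
\end{document}
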